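\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
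\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\CE}{\mathcal C_{\mathcal E}}

\begin{document}

\title{Strong Torelli and Schottky theorems for cubic surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth cubic surface with a transverse plane determines an Eckardt cubic threefold, whose intermediate Jacobian contains an abelian fourfold with a polarization of type $(1,1,1,2)$. Casalaina-Martin and Zhang proved that over $\bC$ the resulting period map is injective and has injective differential. We prove that it is an embedding of moduli stacks over $\bZ[1/2]$, invert it explicitly, and determine its image in every characteristic other than $2$. A complex abelian fourfold of type $(1,1,1,2)$ lies in the image if and only if its polarization contains an integral divisor with a triple point.
\end{abstract}

\maketitle

\section*{Introduction}

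Let $\calM$ be the moduli space of pairs $(S,\Pi)$, where $S=(f=0)$ is a smooth cubic surface and $\Pi=(l=0)$ is a transverse plane in $\bP^3$. Following Laza, Pearlstein and Zhang \cite{LPZ}, one attaches to such a pair the Eckardt cubic threefold $X=(f+lx_4^2=0)$ with its involution $\tau:x_4\mapsto-x_4$, and then the anti-invariant part $JX^{-\tau}$ of the intermediate Jacobian. If $\CE$ denotes the moduli stack of the pairs $(X,\tau)$, which has the same coarse space as $\calM$, this gives a period map
$$
\calP:\CE\longrightarrow\calA_4^{(1,1,1,2)},\qquad (X,\tau)\mapsto JX^{-\tau}.
$$
The main theorem of Casalaina-Martin and Zhang \cite[Thm.~0.1]{CMZ} says that, over $\bC$, this map is injective on isomorphism classes and has injective differential. Their theorem has since been carried over to the other type of involution on a cubic threefold \cite{CMMZ}, and applied to cubic fourfolds by Li Bassi \cite{LB}.

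An injective map with injective differential need not be an isomorphism onto its image, and the theorem does not say which abelian fourfolds occur; they form a locus of codimension $3$. We settle both points, and do so over $\bZ[1/2]$. This is the largest base on which the construction makes sense, as $f+lx_4^2=0$ is always singular in characteristic $2$. Below, $k$ denotes an algebraically closed field of characteristic different from $2$. A line bundle $L$ of type $(1,1,1,2)$ has two sections, so the polarization is represented by a pencil $|L|$, well defined up to translation.

\begin{theorem}[Theorem~\ref{T:embedding}, Proposition~\ref{P:unique}, strong Torelli theorem]\label{T:main1}
The period map $\calP$ is a locally closed embedding of stacks over $\bZ[1/2]$.

Its inverse is as follows. If $(A,L)$ is the period of a pair $(S,\Pi)$ over $k$, then there are exactly four base points of $|L|$ at which some member of $|L|$ is singular. At each of them, one member has a triple point with projectivized tangent cone $S$, and all the others are smooth with projectivized tangent space $\Pi$.
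\end{theorem}

To describe the image, call $(a,D)\in A\times|L|$ a \emph{critical point} of the pencil if $a$ is a singular point of $D$.

\begin{theorem}[Theorems~\ref{T:complex} and \ref{T:isolated}, the image of $\calP$]\label{T:main2}
Let $(A,L)$ be an abelian fourfold over $k$ with an ample line bundle of type $(1,1,1,2)$. The following are equivalent:
\begin{enumerate}
\item The polarized abelian variety $(A,L)$ is in the image of $\calP$.
\item The pencil $|L|$ has an isolated critical point $(a,D)$ with $\mult_aD\ge3$.
\end{enumerate}
If the characteristic of $k$ is zero or sufficiently large, they are also equivalent to:
\begin{enumerate}
\item[(3)] Some integral member of $|L|$ has a point of multiplicity at least $3$.
\end{enumerate}
Over $\bC$, the period map is a closed embedding into the open substack $\calU\subset\calA_4^{(1,1,1,2)}$ on which every member of the pencil is integral.
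\end{theorem}

In (3) the point is not assumed to be an isolated singularity, a base point, or a torsion point. Integrality cannot be dropped, as products of elliptic curves show. We have not decided whether (3) implies (1) in every odd characteristic. The open set $\calU$ contains all simple abelian fourfolds, and on it we obtain scheme-theoretic equations for the image: the gradients at the origin of two odd theta functions must be proportional. Away from products, the same condition describes the closure of the image (Corollary~\ref{C:closure}).

\begin{corollary}\label{C:main3}
Over any $\bZ[1/2]$-scheme, every polarized isomorphism $JX^{-\tau}\cong (JX')^{-\tau'}$ is induced by a unique isomorphism $(X,\tau)\cong(X',\tau')$. Over $k$, the group of polarized automorphisms of $JX^{-\tau}$ modulo $\pm1$ is $\Aut(S,\Pi)$. A polarized abelian fourfold over a field $K$ of characteristic different from $2$ which satisfies \textup{(2)} over $\overline K$ is the period of an Eckardt cubic threefold defined over $K$.
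\end{corollary}

The proof in \cite{CMZ} goes through the fibers of a Prym map, the authors remarking that the classical arguments with the theta divisor do not obviously adapt to a non-principal polarization. We do use the theta divisor, and our proof is independent of their Torelli theorem. Our models are the theorem of Mumford and Beauville \cite{Bea82}, which recovers a cubic threefold from the triple point of its theta divisor, and its converse, due to Casalaina-Martin and Friedman \cite{CMF,CM}. Both are essential inputs. To pass between a pencil on a fourfold and a theta divisor on a fivefold we use a gluing construction studied by Debarre \cite{Deb}. Base loci of non-principal polarizations were used for Prym--Torelli theorems by Ikeda \cite{Ike} and Naranjo--Ortega \cite{NO}, and gradients of odd theta functions were used to study the locus of all intermediate Jacobians by Grushevsky--Hulek \cite{GH}. Arithmetic period maps for cubic surfaces and cubic threefolds are treated in \cite{Ach,JL,Ciu}.

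The main difficulty in Theorem~\ref{T:main2} is to show that a triple point must be a base point. Under (3), we deduce this from the fact that an irreducible theta divisor on a complex abelian fivefold has no double point of rank one. Under (2), it comes from a count. A general pencil has $240$ critical points, of which $144$ are forced by symmetry, and the remaining $96$ leave exactly enough room for one orbit of triple points.

\medskip

The paper is organized as follows. Section~\ref{S:setup} sets up the period map and introduces a stack $\calT^\circ$ of pencils with a triple point. In Section~\ref{S:pencil} we read off $(S,\Pi)$ from the pencil. In Section~\ref{S:gluing} we go in the other direction over $\bC$, building an Eckardt cubic threefold from a triple point. In Section~\ref{S:embedding} we use the heat equation to identify $\CE$ with $\calT^\circ$ over $\bZ[1/2]$, and prove Theorem~\ref{T:main1}. Section~\ref{S:image} contains the proof of Theorem~\ref{T:main2}. Schemes and stacks are over $\bZ[1/2]$ unless we say otherwise.

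\section{Eckardt cubic threefolds and pencils of type $(1,1,1,2)$}\label{S:setup}

\subsection{Cubic surface pairs and Eckardt cubic threefolds}

Let $f$ and $l$ be a cubic and a linear form in $x_0,\dots,x_3$ over $k$. By the Jacobian criterion, the hypersurface
\begin{equation}\label{E:X}
f(x_0,\dots,x_3)+l(x_0,\dots,x_3)x_4^2=0
\end{equation}
is smooth if and only if $S=(f=0)$ is a smooth cubic surface and $\Pi=(l=0)$ is a plane transverse to it. We then call $(f,l)$ a \emph{smooth pair}.

Let $\calC$ and $\calM$ be the stacks of smooth cubic threefolds and of cubic surface pairs, up to projective equivalence. They are smooth and irreducible, and they are separated Deligne--Mumford stacks by \cite{Ben}. The generic cubic threefold has no nontrivial automorphism \cite{MM}, and $\calM$ has relative dimension $7$. Let $\CE$ be the stack of smooth cubic threefolds $X$ with an involution $\tau$ which is a reflection of the ambient $\bP^4$ on each geometric fiber. \'Etale locally, $(X,\tau)$ is given by \eqref{E:X} and $x_4\mapsto-x_4$. This defines a morphism
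$$
\gamma:\CE\longrightarrow\calM,\qquad(X,\tau)\mapsto(S,\Pi).
$$
\'Etale locally, every pair comes from some $(X,\tau)$, and every isomorphism of pairs lifts, uniquely up to $\tau$: one has only to rescale $x_4$ by a square root. Thus $\gamma$ is a $\bZ/2\bZ$-gerbe. In particular it is proper and \'etale, and $\CE$ is smooth and irreducible of relative dimension $7$.

\subsection{The theta divisor in families}

Achter \cite[Thm.~B, \S3]{Ach} has shown that the Prym construction extends the intermediate Jacobian to a morphism $J:\calC\to\calA_5$ over $\bZ[1/2]$; see also \cite[\S4]{JL}.

\begin{theorem}[Mumford, Beauville \cite{Bea82}]\label{T:Beauville}
Let $X$ be a smooth cubic threefold over $k$. A theta divisor of $JX$ has exactly one singular point. It is a triple point, whose projectivized tangent cone is projectively equivalent to $X$.
\end{theorem}

\begin{lemma}\label{L:families}
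To every family $X\to B$ of smooth cubic threefolds one can attach a symmetric relative theta divisor $\Theta\subset JX$ of multiplicity $3$ along the zero section, and an isomorphism $c_X$ from $X$ to its projectivized tangent cone in $\bP(\Lie JX)$. Both are compatible with base change and with isomorphisms of families.
\end{lemma}

\begin{proof}
We work on the normal stack $\calC$, which gives the compatibilities. The symmetric theta divisors form a finite \'etale cover of $\calC$. By Theorem~\ref{T:Beauville}, at the geometric generic point exactly one theta divisor is singular at $0$, and by uniqueness it is symmetric and rational over the function field. It therefore extends to a section $\Theta$ of the cover. The $2$-jet of its equation along the zero section vanishes generically, hence identically. Theorem~\ref{T:Beauville}, applied to each fiber, shows that the cubic term defines a family $X'$ of smooth cubic threefolds. The scheme of projective equivalences $X\to X'$ is finite over $\calC$, and its generic fiber is one rational point. By normality this point extends to a section $c_X$.
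\end{proof}

\subsection{The period map}

Write $\calA=\calA_4^{(1,1,1,2)}$. This stack is separated, smooth of relative dimension $10$, and irreducible, since its complex fiber is. Its relative tangent space at a point $A$ is $\Sym^2\Lie A$.

Let $(X,\tau)$ be a family in $\CE$, and write $\tau$ also for the induced involution of $JX$. Since $2$ is invertible, the fixed schemes of $\mp\tau$ are smooth and proper, and their identity components
$$
A=JX^{-\tau},\qquad E=JX^{\tau}
$$
are abelian schemes with $\Lie JX=\Lie A\oplus\Lie E$. Hence addition $\mu:A\times E\to JX$ is an \'etale isogeny. Let $L$ and $N$ be the restrictions of $\calO(\Theta)$ to $A$ and $E$. Over $\bC$, the dimensions of $A$ and $E$ are $4$ and $1$, and $\chi(L)=\chi(N)=2$ \cite[Lem.~1.12]{CMZ}. As $\CE$ is connected, the same holds in every characteristic. This defines $\calP:\CE\to\calA$.

The homomorphism $E\to A^\vee$ induced by the polarization equals its own negative, by $\tau$-invariance, and so vanishes. Thus, locally on the base,
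\begin{equation}\label{E:box}
\mu^*\calO(\Theta)\cong L\boxtimes N.
\end{equation}
It follows that $\mu$ has degree $4$, and that $A\cap E$ is contained in $K(L)=\{x:t_x^*L\cong L\}$, where $t_x$ is translation by $x$. As $K(L)$ has order $4$, we get
\begin{equation}\label{E:K}
A\cap E=K(L).
\end{equation}

\subsection{Pencils of type $(1,1,1,2)$}

Now let $(A,L)$ be any abelian fourfold of type $(1,1,1,2)$ over $k$. The group $K(L)\cong(\bZ/2\bZ)^2$ acts on $|L|\cong\bP^1$ by translation. We call $D\in|L|$ \emph{special} if it is fixed by some nonzero $\eta\in K(L)$. In that case $D$ is the pullback of a principal polarization $\Xi$ on $A/\langle\eta\rangle$.

If $L$ is symmetric, we lift $-1$ to $L$ so that it acts trivially on the fiber at $0$. Even sections then have even multiplicity at $0$, and odd sections have odd multiplicity. We call $L$ \emph{even} (respectively, \emph{odd}) if all of its sections are.

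\begin{lemma}\label{L:144}
Every polarization of type $(1,1,1,2)$ is represented by an even line bundle $L$ such that $t_x^*L$ is even for $144$ points $x\in A[2]$, and odd for the other $112$.
\end{lemma}

\begin{proof}
The symmetric line bundles representing the polarization, rigidified at $0$, form a finite \'etale cover of $\calA$, as does the $2$-torsion. The number of independent even sections is locally constant. Since $\calA$ is connected, one example suffices. Take the product of a principally polarized threefold carrying an even theta divisor and an elliptic curve carrying $\calO(2\cdot0)$. The threefold has $36$ even and $28$ odd symmetric theta divisors, while $\calO(2\cdot0)$ is even and invariant under the four translations by $2$-torsion points.
\end{proof}

Let $\calA^-$ be the stack of pairs $(A,L)$ with $L$ odd and rigidified at $0$. It is finite and \'etale over $\calA$. Odd sections vanish at $0$, so taking linear terms gives a map of vector bundles of ranks $2$ and $4$ on $\calA^-$:
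$$
d:H^0(L)\longrightarrow(\Lie A)^\vee.
$$

\begin{definition}\label{D:T}
Let $\calT\subset\calA^-$ be the closed substack defined by $\wedge^2d=0$, and let $\rho:\calT\to\calA$ be the forgetful map. Where $d\ne0$ on $\calT$, we can locally choose a basis $s_0,s_1$ of $H^0(L)$ with $ds_0=0$. Being odd, $s_0$ vanishes to order at least $3$ along the zero section. Let $f$ be its cubic term, and let $l=ds_1$; both are well defined up to units. We let $\calT^\circ\subset\calT$ be the open substack where $d\neq0$ and $(f,l)$ is a smooth pair, and we denote by
$$
\beta:\calT^\circ\longrightarrow\calM
$$
the morphism given by the pair $(f=0),\ (l=0)$ in $\bP(\Lie A)$.
\end{definition}

By construction, $\rho$ is representable, finite and unramified.

\section{Recovering the cubic surface pair from the pencil}\label{S:pencil}

We first compute the pencil of an Eckardt cubic threefold near the origin. Let $\theta$ be the section of $\calO(\Theta)$ defining $\Theta$.

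\begin{proposition}\label{P:expansion}
Let $(X,\tau)$ be a family in $\CE$. Locally on the base, there are bases $s_0,s_1$ of $H^0(L)$ and $u_0,u_1$ of $H^0(N)$ such that
\begin{equation}\label{E:theta}
\mu^*\theta=s_0u_0+s_1u_1,
\end{equation}
and such that the expansions of $s_0$ and $s_1$ at $0$ begin with a cubic form $f$ and a linear form $l$ which, via $c_X$, define $S$ and $\Pi$. Consequently $(X,\tau)\mapsto(A,L)$ is a morphism
$$
\alpha:\CE\longrightarrow\calT^\circ\qquad\text{with}\qquad\rho\circ\alpha=\calP,\qquad\beta\circ\alpha\cong\gamma.
$$
\end{proposition}

\begin{proof}
Choose formal coordinates $z=(z_1,\dots,z_4)$ on $A$ and $w$ on $E$ at the origin. Since $c_X$ is $\tau$-equivariant, the cubic term of $\mu^*\theta$ has the form $f(z)+l(z)w^2$, where $f$ and $l$ define $S$ and $\Pi$.

The line bundle $N$ has degree $2$, so it has a basis of sections $u_0,u_1$ with $u_0$ invertible at $0$ and $u_1(0)=0$. By \eqref{E:box} and the K\"unneth formula, \eqref{E:theta} holds for unique sections $s_0,s_1$ of $L$. Trivialize $N$ near $0$ by $u_0$. Setting $w=0$ shows that $s_0=f+(\text{terms of degree}\ge4)$. Hence
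$$
s_1(z)u_1(w)=l(z)w^2+(\text{terms of degree}\ge4).
$$
Write $s_1=b+l'(z)+\cdots$ and $u_1=a_1w+a_2w^2+\cdots$. Then $a_2l'=l$ and $a_2b=0$. As $l$ is nonzero on every fiber, $a_2$ is a unit, and we rescale $u_1$ so that $a_2=1$. Then $b=0$ and $l'=l$.

On every geometric fiber, $s_0$ and $s_1$ have multiplicities $3$ and $1$ at $0$. They therefore form a basis, and no nonzero section of the symmetric bundle $L$ is even. So $L$ is odd, $ds_0=0$, and the remaining assertions follow.
\end{proof}

Next we show that the origin is determined by the polarization, up to $K(L)$.

\begin{proposition}\label{P:unique}
Let $(A,L)=\alpha(X,\tau)$ be defined over $k$.
\begin{enumerate}
\item The base points of $|L|$ at which some member is singular are the four points of $K(L)$.
\item Every member of $|L|$ is integral.
\item The fiber of $\rho:\calT\to\calA$ over $\calP(X,\tau)$ is the single point $(A,L)$.
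\end{enumerate}
\end{proposition}

\begin{proof}
The origin is such a base point by Proposition~\ref{P:expansion}, and hence so are its translates under $K(L)$. Conversely, let $b$ be a base point at which a member $D'$ is singular. The map $(u_0:u_1):E\to\bP^1$ is surjective, so $D'$ is defined by $u_0(e)s_0+u_1(e)s_1$ for some $e\in E$. At $(b,e)$, the derivatives of \eqref{E:theta} along $A$ vanish because $D'$ is singular at $b$. Its value and its derivative along $E$ vanish because $s_0(b)=s_1(b)=0$. Since $\mu$ is \'etale, $b+e$ is a singular point of $\Theta$. Theorem~\ref{T:Beauville} gives $b+e=0$, so $b\in K(L)$ by \eqref{E:K}. This proves (1).

The members of $|L|$ are connected, so a member that is not integral is singular along a surface. This surface meets any other member in dimension at least one, contradicting (1). This proves (2).

Finally, let $(A,L')\in\calT(k)$ induce the same polarization as $L$. Then $L'\cong t_b^*L$ for some $b$. By the definition of $\calT$, the point $b$ is a base point of $|L|$ at which some member is singular. So $b\in K(L)$ and $L'\cong L$.
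\end{proof}

These two propositions prove the second paragraph of Theorem~\ref{T:main1}.

\section{Recovering an Eckardt cubic threefold from a triple point}\label{S:gluing}

In this section we work over $\bC$. Recall that a principally polarized abelian variety is indecomposable if and only if its theta divisor is irreducible. On a product of dimension at least $3$, no singular point of the theta divisor is isolated. We will use the following result.

\begin{theorem}[{Casalaina-Martin \cite[Thm.~3, \S2.2]{CM}}]\label{T:CM}
Let $(J,\Theta)$ be an indecomposable complex principally polarized abelian variety. If $\dim J=4$, then $\Theta$ has no point of multiplicity at least $3$. If $\dim J=5$ and $\Theta$ has such a point, then $(J,\Theta)$ is a hyperelliptic Jacobian or the intermediate Jacobian of a smooth cubic threefold.
\end{theorem}

\subsection{Double points of rank one}

Let $\calS$ be the scheme of singular points of theta divisors in the universal family over $\calA_5$, defined locally by the six equations $\theta=\partial\theta/\partial z_i=0$. (We suppress the level structure needed to write down $\theta$.) We need three facts.
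\begin{enumerate}
\item[(a)] The scheme $\calS$ has pure codimension $6$ and three irreducible components. The component $\calS_{\rm null}$ consists of even $2$-torsion points, $\calS_{\rm dec}$ lies over decomposable abelian varieties, and $\calS'$ dominates the Andreotti--Mayer divisor $N_0'\subset\calA_5$ (\cite{CvdG}; see also \cite{FGSV}). A general point of $\calS_{\rm null}$ is an ordinary double point of the theta divisor \cite{SV,GSM}.
\item[(b)] The ramification divisor of the Prym map $\calR_6\to\calA_5$ dominates $N_0'$ \cite{Don,FGSV}. The codifferential of the Prym map at $\widetilde C\to C$ is the multiplication map
\begin{equation}\label{E:mult}
\Sym^2H^0(\widetilde C,\omega_{\widetilde C})^-\longrightarrow H^0(\widetilde C,\omega_{\widetilde C}^{\otimes2})^+,
\end{equation}
where the signs refer to the covering involution \cite[\S7]{Bea77b}.
\item[(c)] The Prym map extends to a proper map $\overline{\calR}{}^a_6\to\calA_5$ on the space of allowable double covers of stable curves \cite[\S6]{Bea77a}, \cite{DS}. The cotangent space of the Prym variety is still $H^0(\widetilde C,\omega_{\widetilde C})^-$.
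\end{enumerate}

\begin{proposition}\label{P:rank}
The theta divisor of an indecomposable complex principally polarized abelian fivefold has no double point whose Hessian has rank one.
\end{proposition}

\begin{proof}
For $(J,x)\in\calS$, let $Q_x\in\Sym^2(\Lie J)^\vee$ be the Hessian of $\theta$ at $x$. By the heat equation, it is proportional to the derivative of $\theta$ in the directions of $\calA_5$. Suppose that $J$ is indecomposable and $Q_x$ has rank one.

We first show that $(J,x)\in\calS'$, arguing as in \cite{GSM}. If not, then $\calS$ and $\calS_{\rm null}$ agree as sets near $(J,x)$. Translate the $2$-torsion section through $x$ to the origin, so that $\theta(\Omega,z)$ is even in $z$. Then $\calS_{\rm null}$ is given by $z=\theta(\Omega,0)=0$, and is smooth at our point since $Q_x\ne0$. At the nearby points of $\calS_{\rm null}$, parity and the heat equation show that the Jacobian matrix of the six equations of $\calS$ has rank one more than the Hessian. By (a), $\calS$ is a generically reduced complete intersection near $(J,x)$. It is thus reduced, and so smooth of codimension $6$ at $(J,x)$. This forces $Q_x$ to have rank $5$, a contradiction.

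Now let $(J',x')$ be a general point of $\calS'$. Differentiating the identity $\theta=0$ along $\calS'$ shows that $Q_{x'}$ annihilates $T_{J'}N_0'$. By (b), $J'$ is the Prym variety of a general point of the ramification divisor. There the image of the differential of the Prym map is a proper subspace containing $T_{J'}N_0'$, hence equal to it. So $Q_{x'}$ is in the kernel of \eqref{E:mult}.

The condition that the Hessian lie in the kernel of \eqref{E:mult} is closed on $\overline{\calR}{}^a_6\times_{\calA_5}\calS$. By (c), the locus it defines has closed image in $\calS$, and this image therefore contains $\calS'$. So $J$ is the Prym variety of an allowable cover for which \eqref{E:mult} kills $Q_x$. But $Q_x$ is the square of a nonzero section of $\omega_{\widetilde C}$, and $\widetilde C$ is reduced. This is a contradiction.
\end{proof}

\subsection{Gluing an elliptic curve to the fourfold}\label{S:construction}

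Let $(A,L)$ be of type $(1,1,1,2)$, and let $D=(s_0=0)$ be a member of $|L|$ that is not special. Let $\pi:E\to|L|$ be the double cover branched at the four points of the orbit of $D$ under $K(L)$. Take the point over $D$ as the origin of $E$. The translations by $E[2]$ descend to $|L|$, and the nontrivial ones permute the branch points by the three double transpositions. So do the nontrivial elements of $K(L)$. An automorphism of $\bP^1$ is determined by its action on four points, so there is an isomorphism $\kappa:K(L)\to E[2]$ with
$$
\pi(e+\kappa(\eta))=\pi(e)+\eta.
$$
The divisor $\calD=\{(a,e):a\in\pi(e)\}$ belongs to $|L\boxtimes\calO_E(2\cdot0)|$ and is invariant under the graph $\Gamma$ of $\kappa$. It descends to an ample divisor
$$
\Theta_D\subset J_D=(A\times E)/\Gamma,
$$
with $\chi(\Theta_D)=2\cdot2/4=1$. Thus $\Theta_D$ is a principal polarization. The variety $A$ embeds in $J_D$, and $\Theta_D|_A=D$. The involution $(-1,1)$ of $A\times E$ descends to a polarized involution $\sigma$ of $J_D$ with anti-invariant part $A$. If $s_0,s_1$ is a basis of $H^0(L)$, then for a suitable coordinate $w$ on $E$ the equation of $\Theta_D$ near $0$ is
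\begin{equation}\label{E:local}
s_0(z)+w^2s_1(z)=0.
\end{equation}

\begin{lemma}\label{L:glue}
Suppose that $D$ is not special, that $\mult_0D\ge3$, and that $J_D$ is indecomposable. Then $(A,L)\cong\alpha(X,\tau)$ for an Eckardt cubic threefold $(X,\tau)$.
\end{lemma}

\begin{proof}
If $s_1(0)\ne0$, then \eqref{E:local} is a double point of rank one, contrary to Proposition~\ref{P:rank}. So $s_1(0)=0$ and $\mult_0\Theta_D\ge3$.

Suppose that $J_D$ is the Jacobian of a hyperelliptic curve $C$ of genus $5$. By the Torelli theorem for curves, $\sigma$ is induced by an involution of $C$. The quotient has genus $1$, since the invariant part of $\sigma$ is $E$. But a curve which is both hyperelliptic and bielliptic has genus at most $3$, by the Castelnuovo--Severi inequality. Theorem~\ref{T:CM} therefore gives $J_D\cong JX$ for a smooth cubic threefold $X$.

Since $\Theta_D$ and $\sigma^*\Theta_D$ are singular at $0$, both are equal to the divisor $\Theta$ of Lemma~\ref{L:families}. So $d\sigma$ induces a reflection preserving the tangent cone, which $c_X$ transports to a reflection $\tau$ of $X$. The involutions of $\Lie JX$ induced by $\sigma$ and $\tau$ are proportional, and both have a one-dimensional invariant subspace. Hence they are equal, and $\sigma=\tau$ on $JX$. It follows that $A=JX^{-\tau}$ and $L\cong\calO(\Theta)|_A$.
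\end{proof}

\begin{proposition}\label{P:surj}
Let $(A,L)$ be a complex abelian fourfold of type $(1,1,1,2)$. Suppose that either
\begin{enumerate}
\item some integral $D\in|L|$ has $\mult_0D\ge3$, or
\item $(A,L)$ belongs to $\calT^\circ$.
\end{enumerate}
Then $(A,L)\cong\alpha(X,\tau)$ for an Eckardt cubic threefold $(X,\tau)$.
\end{proposition}

\begin{proof}
In case (2), let $D$ be the member with an ordinary triple point at $0$. If $D$ were special, it would be the pullback of a theta divisor $\Xi$ on a fourfold with a point of multiplicity at least $3$. This $\Xi$ would be irreducible in case (1), and would have an isolated singular point in case (2). Both contradict Theorem~\ref{T:CM}. So $J_D$ is defined.

In case (1), the flat proper family $\calD\to E$ has an integral fiber, so $\calD$ and $\Theta_D$ are irreducible. In case (2), \eqref{E:local} has the smooth projectivized tangent cone $f+lw^2=0$, so $0$ is an isolated singular point of $\Theta_D$. In both cases $J_D$ is indecomposable, and Lemma~\ref{L:glue} applies.
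\end{proof}

\section{Strong Torelli theorem for Eckardt cubic threefolds}\label{S:embedding}

We return to the base $\bZ[1/2]$. The plan is to show that $\alpha$ is finite and \'etale, and to compute its degree over $\bC$.

\subsection{Deformations of a triple point}

The next lemma is a case of Welters's algebraic form of the heat equation \cite{Wel}. We recall the construction.

\begin{lemma}\label{L:heat}
Let $L$ be a symmetric ample line bundle on an abelian fourfold $A$ over $k$, and let $s$ be an odd section with an ordinary triple point at $0$. For every linear form $h$ on $\Lie A$, there is a deformation $(A_\varepsilon,L_\varepsilon,s_\varepsilon)$ over $k[\varepsilon]/(\varepsilon^2)$, with $L_\varepsilon$ symmetric and $s_\varepsilon$ odd, such that the linear term of $s_\varepsilon$ at $0$ is $\varepsilon h$.
\end{lemma}

\begin{proof}
Let $f$ be the cubic term of $s$. Its second derivatives span the linear forms. Otherwise they would all vanish on a vector $v\ne0$, so that $\partial_vf=0$, the characteristic not being $2$. The vector fields $z_i\partial_v$ would then be infinitesimal automorphisms of a smooth cubic surface, which is impossible. So $h=\xi(f)$ for some $\xi\in\Sym^2\Lie A$.

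Cover $A$ by affine open sets $U_i$ stable under $-1$, with $0\in U_0$. Choose second-order differential operators $\Delta_i$ on $L|_{U_i}$ with symbol $\xi$. By averaging, we may assume that they commute with $-1$. The differences $\Delta_i-\Delta_j$ have order at most one, so the operators $1+\varepsilon(\Delta_i-\Delta_j)$, together with their symbols, glue the trivial deformations of the $(U_i,L|_{U_i})$ to a deformation $(A_\varepsilon,L_\varepsilon)$. The sections $s+\varepsilon\Delta_is$ glue to a section $s_\varepsilon$, and the involutions glue as well. With the constant section $0$ of the chart $U_0$ as origin, $A_\varepsilon$ is an abelian scheme \cite[Thm.~6.14]{GIT}, and its involution is $-1$ by rigidity. Finally, as $s$ vanishes to order $3$, the expansion of $\Delta_0s$ begins with $\xi(f)=h$.
\end{proof}

\begin{corollary}\label{C:smooth}
The stack $\calT^\circ$ is smooth over $\bZ[1/2]$ of relative dimension $7$.
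\end{corollary}

\begin{proof}
Near a geometric point of $\calT^\circ$, extend $s_0,s_1$ to a basis of $H^0(L)$ on $\calA^-$. Then $\calT$ is defined by the three equations $ds_0\equiv0\pmod{ds_1}$. By Lemma~\ref{L:heat}, their differentials are independent on the relative tangent space of $\calA^-$, which is smooth of relative dimension $10$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main1}}

\begin{theorem}\label{T:embedding}
The morphism $\alpha:\CE\to\calT^\circ$ is an isomorphism, and $\calP:\CE\to\calA$ is a locally closed embedding.
\end{theorem}

\begin{proof}
Recall that $\beta\circ\alpha\cong\gamma$. An automorphism of a geometric point $(X,\tau)$ which is killed by $\alpha$ is killed by $\gamma$, so it is $1$ or $\tau$. Since $\alpha(\tau)=-1$, the morphism $\alpha$ is representable. It is proper because $\gamma$ is proper and $\beta$ is separated, and it is unramified because $\gamma$ is \'etale. Its source and target are smooth of the same relative dimension, so $\alpha$ is finite and \'etale. Its degree is locally constant on $\calT^\circ$, and by Corollary~\ref{C:smooth} every connected component of $\calT^\circ$ has a complex point. It thus suffices to show that the degree is $1$ at complex points.

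The degree is positive by Proposition~\ref{P:surj}(2). To see that it is $1$, we must show that every isomorphism $\varphi:\alpha(X,\tau)\to\alpha(X',\tau')$ over $\bC$ comes from $\CE$. The isomorphism $\beta(\varphi)$ lifts along the gerbe $\gamma$, so we may assume that $\varphi$ is an automorphism of $\alpha(X,\tau)=(A,L)$ with $\beta(\varphi)=1$. Then $\varphi$ acts on $\Lie A$ by a scalar $\zeta$, and so by $\zeta^2$ on the tangent space of $\calT^\circ$, which is a $7$-dimensional subspace of $\Sym^2\Lie A$. On the other hand, $d\beta$ is an isomorphism at this point, because $\alpha$ and $\gamma$ are \'etale. Since $\beta(\varphi)=1$, the action on the tangent space is trivial. Hence $\varphi=\pm1$, which comes from $1$ or $\tau$. This proves that $\alpha$ is an isomorphism.

Let $\mathcal V\subset\calA$ be the complement of $\rho(\calT\setminus\calT^\circ)$; it is open because $\rho$ is finite. By what we have just proved, Proposition~\ref{P:unique}(3) applies to every geometric point of $\calT^\circ$. It shows that $\rho^{-1}(\mathcal V)=\calT^\circ$, and that the geometric fibers of the finite unramified morphism $\calT^\circ\to\mathcal V$ have at most one point. This morphism is therefore a closed embedding.
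\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main3}]
An embedding of stacks is fully faithful, which is the first assertion. The second follows because $\gamma$ is a gerbe and $\tau$ acts on $JX^{-\tau}$ as $-1$. The third follows from Theorem~\ref{T:isolated} below, since a field-valued point which lies set-theoretically in a locally closed substack factors through it.
\end{proof}

\section{The image of the period map}\label{S:image}

\subsection{Integral divisors with a triple point}

Let $\calU\subset\calA$ be the open substack on which all members of the pencil are geometrically integral. It contains every simple abelian fourfold. Indeed, if a member on such a fourfold were a sum $D_1+D_2$ of nonzero effective divisors, then both would be ample, and we would have $48=(D_1+D_2)^4>D_1^4+D_2^4\ge48$.

\begin{theorem}\label{T:complex}
Suppose that the characteristic of $k$ is zero or sufficiently large. Then $(A,L)$ is in the image of $\calP$ if and only if some integral member of $|L|$ has a point of multiplicity at least $3$. Over $\bC$, the period map is a closed embedding $\CE\to\calU$, and $\alpha$ identifies $\CE$ with the zero scheme of $\wedge^2d$ on $\calA^-\times_\calA\calU$.
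\end{theorem}

\begin{proof}
In every characteristic, the condition is necessary by Propositions~\ref{P:expansion} and \ref{P:unique}(2). Over $\bC$ it is sufficient by Proposition~\ref{P:surj}(1), after translating the point to $0$. The points of $\calA$ which satisfy the condition but are not in the image form a constructible set with no complex point. This set therefore lies over finitely many primes.

Over $\bC$, Proposition~\ref{P:unique}(2) gives $\calT^\circ\subset\rho^{-1}(\calU)$. Conversely, a point of $\rho^{-1}(\calU)$ has an integral member of multiplicity at least $3$ at $0$, and so lies in $\calT^\circ$ by Proposition~\ref{P:surj}(1). The two open substacks $\calT^\circ$ and $\rho^{-1}(\calU)$ of $\calT$ are thus equal. In particular, the embedding $\CE\to\calU$ is finite, and hence closed.
\end{proof}

\begin{corollary}\label{C:closure}
A complex abelian fourfold of type $(1,1,1,2)$ which is not a polarized product lies in the closure of the image of $\calP$ if and only if it lies in $\rho(\calT)$. If it lies in the closure but not in the image, then it is an \'etale double cover of the product of an elliptic curve and a principally polarized threefold with singular theta divisor.
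\end{corollary}

\begin{proof}
The set $\rho(\calT)$ is closed and contains the image. Let $(A,L)\in\calT\setminus\calT^\circ$, and choose $D\in|L|$ with $\mult_0D\ge3$.

If $D$ is not special, then $J_D$ is decomposable by Lemma~\ref{L:glue}. The involution $\sigma$ permutes the indecomposable factors and has a one-dimensional invariant part. So either it preserves all the factors and is $-1$ on all but one, or it exchanges two elliptic factors and is $-1$ on the rest. In both cases $A$ contains a nonzero principally polarized factor, and $(A,L)$ is a product.

If $D$ is special, then it is pulled back from a theta divisor with a point of multiplicity at least $3$ on a fourfold. This fourfold is decomposable by Theorem~\ref{T:CM}. Since irreducible theta divisors on surfaces are smooth, it is the product of an elliptic curve and a threefold with singular theta divisor. Such products have $1+5=6$ moduli.

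Every component of the degeneracy locus $\calT$ has dimension at least $7$. It follows that $\calT^\circ$ is dense in the part of $\calT$ lying over the open set of fourfolds that are not products.
\end{proof}

\subsection{Counting the critical points of the pencil}

From now on $k$ has any characteristic other than $2$. Let $Z\subset A\times|L|$ be the scheme of critical points. Near $(a,D)$, with $D=(s_0=0)$, it is defined by
\begin{equation}\label{E:Z}
s_0+rs_1=0,\qquad\partial_is_0+r\,\partial_is_1=0\quad(1\le i\le4),
\end{equation}
where $r$ is a coordinate on $|L|$. On the divisor given by the first equation, the derivatives along invariant vector fields are global sections of $L\boxtimes\calO(1)$. So if $Z$ is finite, its length is
\begin{equation}\label{E:240}
(L\boxtimes\calO(1))^5=5\,L^4=240.
\end{equation}

\begin{lemma}\label{L:finite}
The scheme $Z$ is finite on a dense open substack of $\calA$.
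\end{lemma}

\begin{proof}
The condition is open and $\calA$ is irreducible, so it suffices to check it for $\alpha(X,\tau)$ over $\bC$. By \cite[\S\S12--13]{CG} and \cite{Bea82}, $\Theta$ consists of the Abel--Jacobi classes $[\ell-\ell']$ of differences of lines on $X$. Moreover, $\bP(\Lie JX)$ is naturally identified with $\bP^4$ in such a way that the projectivized tangent plane to the Fano surface at $\ell$ is the line $\ell$. Under this identification $\bP(\Lie A)$ is the hyperplane fixed by $\tau$.

Let $(a,D)\in Z$, and choose $e\in E$ such that $D$ is defined by $u_0(e)s_0+u_1(e)s_1$. By \eqref{E:theta}, the point $x=a+e$ lies on $\Theta$, and either $x=0$ or $T_x\Theta=\Lie A$. In the second case write $x=[\ell-\ell']$. Then $\ell$ and $\ell'$ lie in $\bP(T_x\Theta)$, so they are among the $27$ lines of $S$. There are thus finitely many possibilities for $x$, and hence for $(a,e)$.
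\end{proof}

Take $L$ as in Lemma~\ref{L:144}, and call $x\in A[2]$ \emph{even} or \emph{odd} according to the parity of $t_x^*L$. The set of even points is stable under $K(L)$.

\begin{lemma}\label{L:count}
The lengths of $Z$ at its isolated points add up to at most $240$. The lengths at those isolated points $(a,D)$ for which $a$ is not an even point of $A[2]$ add up to at most $96$.
\end{lemma}

\begin{proof}
Suppose first that $Z$ is finite. Some member of the pencil passes through any given even point, and it is singular there by parity. This gives at least $144$ points of $Z$ over even points, and the assertions follow from \eqref{E:240}.

In general, Lemma~\ref{L:finite} lets us deform $(A,L)$, with $L$ symmetric, over a complete discrete valuation ring $R$ so that the critical scheme of the generic fiber is finite. At an isolated point of $Z$, the five equations \eqref{E:Z} and a uniformizer of $R$ form a regular sequence. The local ring of the relative critical scheme at that point is therefore finite and free over $R$, and contributes the same length to the generic fiber. Since even points specialize to even points, both bounds follow from the first case.
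\end{proof}

We will use twice the following standard fact \cite[Cor.~12.4]{Ful}. If $n$ power series in $n$ variables, of orders at least $d_1,\dots,d_n\ge1$, have an isolated common zero at the origin, then its length is at least $d_1\cdots d_n$. The zero is isolated of length exactly $d_1\cdots d_n$ if and only if the terms of degrees $d_1,\dots,d_n$ have no common zero in $\bP^{n-1}$.

\begin{lemma}\label{L:length}
Let $(a,D)\in Z$ with $\mult_aD\ge m\ge3$, and let $\nu\le\infty$ be the length of $Z$ there.
\begin{enumerate}
\item We have $\nu\ge(m-1)^4$.
\item Suppose that $a$ is a base point. Let $f$ be the cubic term of $s_0$ and $l$ the linear term of $s_1$ at $a$. Then $\nu\ge24$, with equality if and only if $(f,l)$ is a smooth pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $r=w^m$ in \eqref{E:Z} multiplies the length by $m$, and gives one equation of order at least $m$ and four of order at least $m-1$. This proves (1).

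For (2), substitute $r=w^2$. The orders are at least $3,2,2,2,2$, so $2\nu\ge48$. Equality holds if and only if $F=f+lw^2$ and its four derivatives in $z$ have no common zero in $\bP^4$. At such a zero, Euler's formula gives $2lw^2=0$, so $\partial F/\partial w=2lw$ vanishes too. The common zeros are thus the singular points of $(F=0)$.
\end{proof}

\subsection{Isolated triple points}

We first dispose of the special members of the pencil.

\begin{lemma}\label{L:fourfold}
The theta divisor $\Xi$ of a principally polarized abelian fourfold over $k$ has no isolated singular point of multiplicity at least $3$.
\end{lemma}

\begin{proof}
Let $\theta$ define $\Xi$. Its derivatives along invariant vector fields are sections of the ample bundle $\calO_\Xi(\Xi)$, and their common zeros are the singular points of $\Xi$. So every isolated singular point is an isolated common zero of three general derivatives. The lengths at the isolated common zeros add up to at most $\Xi^4=24$, by the refined B\'ezout theorem \cite[\S12.2]{Ful}. A point of multiplicity at least $3$ contributes at least $3\cdot2^3=24$. Hence there is at most one such isolated singular point, and it is an ordinary triple point.

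Suppose that there is one, and translate it to $0$. By uniqueness $\Xi$ is symmetric, and so $\theta$ is odd. On the stack of principally polarized fourfolds with an odd symmetric theta divisor, consider the four equations $d\theta(0)=0$. By Lemma~\ref{L:heat}, their zero locus is smooth over $\bZ[1/2]$ at our point. Every neighborhood of the point in this locus therefore contains a complex point. We obtain a complex fourfold whose theta divisor has an ordinary triple point. It is indecomposable, since that singularity is isolated, and this contradicts Theorem~\ref{T:CM}.
\end{proof}

\begin{theorem}\label{T:isolated}
Let $k$ have any characteristic other than $2$. Then $(A,L)$ is in the image of $\calP$ if and only if $|L|$ has an isolated critical point $(a,D)$ with $\mult_aD\ge3$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{P:expansion} and Lemma~\ref{L:length}(2).

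Conversely, let $(a,D)$ be such a point. After a translation we may take $L$ as in Lemma~\ref{L:144}. The group $G=K(L)\times\{\pm1\}$ of order $8$ acts on $Z$, and $-1$ acts trivially on $|L|$. By Lemma~\ref{L:fourfold}, $D$ is not special, so its stabilizer in $G$ is $\{\pm1\}$. We now compare Lemmas~\ref{L:count} and \ref{L:length} on the orbit of $(a,D)$.

If $a\notin A[2]$, the orbit consists of eight points of length at least $16$. This is impossible, since $128>96$. So $a\in A[2]$, and the orbit has four points. If $a$ is even, then $\mult_aD\ge4$ by parity, and each of the four points has length at least $81$. This is impossible, since $324>240$.

Therefore $a$ is odd, and in particular it is a base point. Each of the four points has length at least $24$, and the total is at most $96$, so each has length exactly $24$. By Lemma~\ref{L:length}(2), the leading terms at $a$ form a smooth pair. In other words $(A,t_a^*L)$ belongs to $\calT^\circ$, and Theorem~\ref{T:embedding} shows that it comes from an Eckardt cubic threefold.
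\end{proof}

Theorems~\ref{T:complex} and \ref{T:isolated} together prove Theorem~\ref{T:main2}.

\begin{remark}
For the period of a complex cubic surface pair, $Z$ is finite by the proof of Lemma~\ref{L:finite}, and $240=4\cdot24+144$. So the singularities of all the members of the pencil are the four triple points of Theorem~\ref{T:main1} and one ordinary double point at each of the $144$ even points.
\end{remark}

\end{document}
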